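\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Push}{Push}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Monodromy and vanishing cycles in the algebraic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

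\begin{abstract}
The curves in $(\C^*)^2$ with a given Newton polygon and given boundary coefficients form a family of surfaces with boundary. We determine its vanishing cycles and its monodromy group for every polygon with at least $17$ interior lattice points, not all collinear. The monodromy group is an explicit subgroup of index eight in the common stabilizer of three framings. Capping off the boundary recovers, in this range, the theorem of Salter and Calderon--Salter on smooth toric surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta\subset\mathbb R^2$ be a convex lattice polygon with $g\ge1$ interior lattice points, and let $\TT=(\C^*)^2$. Assign coefficients to the lattice points of $\partial\Delta$, nonzero at the vertices, so that the polynomial carried by each edge has distinct roots. Let $\cA\cong\C^g$ be the space of Laurent polynomials supported on $\Delta$ with these boundary coefficients. Let $\cD\subset\cA$ consist of those $f$ for which $C_f=\{f=0\}\subset\TT$ is singular.

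For $f\notin\cD$, the curve $C_f$ is connected of genus $g$, with $\#(\partial\Delta\cap\Z^2)$ punctures \cite{Kho}. In the toric surface of $\Delta$, the punctures are transverse intersections with the boundary, at points independent of $f$. Replace each puncture by its circle of directions, parametrized by the argument of a monomial. This gives a compact surface $\Sigma$ and a monodromy group
\[
\Gamma_\Delta=\operatorname{Im}\big(\pi_1(\cA\setminus\cD)\to\Mod(\Sigma)\big),
\]
where mapping classes fix $\partial\Sigma$ pointwise. A simple closed curve on $\Sigma$ is a \emph{vanishing cycle} if it collapses to the node in some degeneration of $C_f$ to a curve with one node. Allowing the boundary coefficients to move produces no further vanishing cycles (Lemma \ref{lem:basic}).

\begin{question}\label{q}
Which curves on $\Sigma$ are vanishing cycles, and which mapping classes belong to $\Gamma_\Delta$?
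\end{question}

For the \emph{closed} curves on a \emph{smooth} toric surface, the corresponding question goes back to Donaldson. Building on work of Cr\'etois--Lang \cite{CL}, Salter \cite{Sal} showed that for non-hyperelliptic curves of genus at least $5$, the vanishing cycles are the nonseparating curves on which a certain $r$-spin structure vanishes. He also showed that the monodromy group is the stabilizer of this structure, up to finite index when $r$ is even. Calderon--Salter \cite{CS1} proved that this index is $1$.

On $\Sigma$ there is much more to preserve. For $m\in\Z^2$, the vector field
\[
\xi_m=x^{1-m_1}y^{1-m_2}(f_y\,\partial_x-f_x\,\partial_y)
\]
is tangent to $C_f$ and has no zeros. It defines a framing of $\Sigma$, with winding number function $\phi_m$. If $\mu\colon H_1(\Sigma)\to H_1(\TT)=\Z^2$ is induced by inclusion, then
\[
\phi_m(c)=\phi_0(c)+\langle m,\mu(c)\rangle .
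\]
Let $G\leqslant\Mod(\Sigma)$ be the group preserving every $\phi_m$ up to homotopy relative to $\partial\Sigma$. It is the common stabilizer of the three framings with $m=(0,0),(1,0),(0,1)$.

Call a simple closed curve $c$ \emph{admissible} if it is nonseparating, $\phi_m(c)=0$ for all $m$, and $H_1(\Sigma\setminus c)\to\Z^2$ is onto. The last condition is automatic when the primitive normals to the edges of $\Delta$ generate $\Z^2$.

There is one more invariant. For $g\ge7$, the stabilizer of $\phi_m$ has a character $\chi_m$ with values in $\Z/24$, which sends the twist about each nonseparating curve with $\phi_m=0$ to $1$ (Theorem \ref{thm:framed}).

\begin{maintheorem}\label{thm:main}
Let $\Delta$ be a lattice polygon with $g\ge17$ interior lattice points, not all collinear.
\begin{enumerate}
\item A curve on $\Sigma$ is a vanishing cycle if and only if it is admissible.
\item The monodromy group is
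\[
\Gamma_\Delta=\{h\in G:\ \chi_{(0,0)}(h)=\chi_{(1,0)}(h)=\chi_{(0,1)}(h)=\chi_{(1,1)}(h)\}.
\]
It is normal in $G$, and $G/\Gamma_\Delta\cong(\Z/2)^3$.
\end{enumerate}
\end{maintheorem}

The toric surface of $\Delta$ may have arbitrary singularities. The theorem also computes the monodromy of a single Laurent polynomial, however few monomials it has.

\begin{corollary}\label{cor:laurent}
Let $\Delta$ be as in Theorem \ref{thm:main}, with the origin in its interior. If $f\in\cA$ has nondegenerate critical points with distinct critical values, then the geometric monodromy group of $f\colon\TT\to\C$ is the group in Theorem \ref{thm:main}(2).
\end{corollary}

The statement for closed curves is a quotient of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:closed}
Let $\Delta$ be as in Theorem \ref{thm:main}, and suppose that it is the polygon of an ample line bundle $L$ on a smooth toric surface. Let $\phi_L$ be the $r$-spin structure given by the highest root of the adjoint bundle. Capping off $\partial\Sigma$ maps $\Gamma_\Delta$ onto the stabilizer of $\phi_L$. Thus the whole monodromy of $|L|$ is realized by curves meeting the toric boundary in one fixed set.
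\end{corollary}

\para{The hypotheses} When the interior points are collinear the closed curves are hyperelliptic, a case also excluded in \cite{Sal}. The bound $g\ge17$ comes from the proof, and we do not claim that it is sharp. It leaves out finitely many non-hyperelliptic polygons up to equivalence, and for those we do not answer Question \ref{q}.

\para{Earlier work} Banerjee--Salter \cite{BS} extended the theorem on closed curves to sufficiently ample systems on simply connected projective surfaces. Banerjee \cite{Ban} showed that an infinite ambient fundamental group can force the monodromy to have infinite index. The local counterpart of Theorem \ref{thm:main}, for isolated plane curve singularities, is due to Portilla Cuadrado--Salter \cite{PS}; there one framing tells the whole story. For polynomials in one variable, see Esterov--Lang \cite{EL}.

Several ideas below are borrowed. Pushing a curve of winding number $-1$, and spreading the resulting twists along a graph of genus two subsurfaces, is the method of \cite[Section 8]{Sal}. Enlarging a subsurface one handle at a time follows \cite{CS2}. Tethered subsurfaces on which a homology marking vanishes were used by Putman \cite{Put2}. A Milnor fiber serves as our first supply of vanishing cycles, as in \cite{BS}. The invariants of order two are of the kind studied by Johnson \cite{Joh}.

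\para{Outline of the paper} Section \ref{sec:framed} collects facts on framed surfaces. Section \ref{sec:dec} adds a map to a torus, and Section \ref{sec:eight} identifies the group generated by the admissible twists. Section \ref{sec:crit} gives a criterion for a set of curves to contain all admissible curves. Its main hypothesis is invariance under point-pushing. In Section \ref{sec:laurent} we obtain this invariance by moving a base point of a pencil of singular curves. Section \ref{sec:proof} concludes.

\section{Framed surfaces}\label{sec:framed}

Surfaces are compact, connected and oriented, with nonempty boundary. In Sections \ref{sec:framed}--\ref{sec:crit}, curves and arcs are simple. A \emph{handle} is a one-holed torus, and two curves are \emph{dual} if they cross once. If $c,d$ are dual, then $T_dT_c(d)=c$.

We identify a framing with its winding number function $\phi$, and write $\Mod(S)[\phi]$ for its stabilizer relative to $\partial S$. We use the following rules \cite[Section 3]{Sal}, \cite[Section 2]{CS2}.
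\begin{itemize}
\item $\phi(T_c(a))=\phi(a)+\langle a,c\rangle\phi(c)$ for a curve or arc $a$.
\item The values of $\phi$ on the boundary curves of a subsurface, oriented with the subsurface on their left, add up to its Euler characteristic.
\item On the nonseparating curves of a handle, $\phi$ is linear in the homology class. In particular, it vanishes on one of them.
\end{itemize}

\subsection{Generating the fundamental group}

\begin{lemma}\label{lem:adjust}
Suppose that a curve $c$ meets a subsurface $Y$ in one nonseparating arc, and that $Y$ cut along this arc has positive genus. The arc can be replaced by another nonseparating arc with the same endpoints so that $\phi(c)$ takes any prescribed value.
\end{lemma}

\begin{proof}
Choose a handle in $Y\setminus c$ and a nonseparating curve in it with $\phi=0$. A band sum with this curve changes $\phi(c)$ by $1$ or $-1$, according to the side of $c$ from which the band leaves. Both sides are available. The new arc is again nonseparating, so the operation can be repeated.
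\end{proof}

The same band sums show that every framed surface of genus two contains a nonseparating curve with $\phi=-1$.

\begin{lemma}\label{lem:invariant}
Let $S$ be a framed surface of genus at least $3$, and let $z\in S$. Suppose that $A\leqslant\pi_1(S,z)$ is invariant under $T_c$ for all nonseparating $c\subset S\setminus z$ with $\phi(c)=0$. If $A$ contains a nonseparating simple loop, then $A=\pi_1(S,z)$.
\end{lemma}

\begin{proof}
Let $Y\ni z$ be a subsurface all of whose loops lie in $A$. Let $c$ be a curve with $\phi(c)=0$ that meets $Y$ in one nonseparating arc. Some loop $\gamma$ in $Y$ crosses $c$ once, and $T_c(\gamma)\in A$ runs once along $c\setminus Y$. Hence all loops in $Y\cup c$ lie in $A$.

Start with a neighborhood of the given loop $c_1$. Extend it, one curve at a time, to a chain $c_1,\dots,c_4$ with connected complement. The complement has positive genus at every stage, so Lemma \ref{lem:adjust}, applied outside the current $Y$, allows us to take $\phi(c_i)=0$ for $i\ge2$. From then on $Y$ has genus at least $2$. Lemma \ref{lem:adjust}, now applied inside $Y$, closes any arc outside $Y$ to a curve $c$ as above. Attach arcs until $Y$ carries $\pi_1(S)$.
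\end{proof}

In particular, for interior $z$, the nonseparating simple loops with $\phi=0$ generate $\pi_1(S,z)$.

\subsection{Pushing}\label{ss:push}

Let $d$ be a boundary component of $S$ with $\phi(d)=-1$. The framing extends to the surface $\bar S$ obtained by capping $d$ with a disk centered at $*$. Dragging the disk along a loop, without turning it relative to the framing, defines a homomorphism
\[
\Push\colon\pi_1(\bar S,*)\to\Mod(S)[\phi].
\]
It is equivariant under $\Mod(S)[\phi]$. If $\gamma$ is simple, with push-offs $\gamma_L$ and $\gamma_R$, then
\[
\Push(\gamma)=T_{\gamma_L}T_{\gamma_R}^{-1}T_d^{\pm\phi(\gamma)},\qquad \phi(\gamma_L)=\phi(\gamma_R)=\phi(\gamma).
\]
The elements $\Push(\gamma)T_d^j$ form the kernel of $\Mod(S)\to\Mod(\bar S)$ \cite[Section 4.2]{FM}. This kernel is transitive on the arcs joining a given point of $d$ to a given point of another boundary component. Indeed, $\Mod(S)$ is transitive on such arcs, and the stabilizer of one maps onto $\Mod(\bar S)$.

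If $b\subset S$ is a nonseparating curve with $\phi(b)=-1$, we cut along $b$ and apply this construction to the left side of $b$. The capped surface is denoted $S_b$. Regluing gives $\Push_b\colon\pi_1(S_b,*)\to\Mod(S)[\phi]$.

\subsection{Two known results}

\begin{theorem}[{\cite[Theorem B and Sections 2, 5]{CS2}, \cite[Corollary 3.2]{RW}}]\label{thm:framed}
Let $(S,\phi)$ be a framed surface of genus at least $7$. The twists about nonseparating curves with $\phi=0$ generate $\Mod(S)[\phi]$ and are conjugate in it. The abelianization of $\Mod(S)[\phi]$ is $\Z/24$.
\end{theorem}

So there is a unique character $\chi_\phi\colon\Mod(S)[\phi]\to\Z/24$ sending each of these twists to $1$.

\begin{theorem}[{\cite[Theorem B]{PS}}]\label{thm:PS}
Consider an isolated plane curve singularity, not of type $A_n$ or $D_n$, whose Milnor fiber has genus at least $5$. A nonseparating curve on the Milnor fiber is a vanishing cycle of the singularity if and only if it has winding number zero for the Hamiltonian vector field.
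\end{theorem}

\begin{lemma}\label{lem:chi}
Let $S$ have genus at least $7$, and let $T\subset S$ be the handle spanned by dual curves $u,v$. If $\phi(u)=\phi(v)=0$, then $\chi_\phi(T_{\partial T})=12$. If $\phi(u)=\pm1$, then $\chi_\phi(T_{\partial T})=0$.
\end{lemma}

\begin{proof}
The first claim follows from $T_{\partial T}=(T_uT_v)^6$. For the second, orient $b=u$ so that $\phi(b)=-1$. The character $\chi_\phi\circ\Push_b$ kills the nonseparating simple loops with $\phi=0$, so it is trivial. Let $\gamma$ run along $v$ to the other side of $b$, go around it, and return. Then $\Push_b(\gamma)=T_{\partial T}^{\pm1}T_b^j$ for some $j$. Both $\Push_b(\gamma)$ and $T_{\partial T}$ preserve $\phi$, so $j=0$.
\end{proof}

\section{Framed surfaces over a torus}\label{sec:dec}

A \emph{decorated surface} is a framed surface $(\Sigma,\phi)$ with a map $\mu\colon\Sigma\to(S^1)^n$, $n\le2$, that is onto on fundamental groups. We also write $\mu$ for the induced maps to $\Z^n$. The \emph{value} of an oriented curve $c$ is $(\phi(c),\mu(c))\in\Z^{1+n}$. Arcs with given endpoints and end directions have values in a torsor under $\Z^{1+n}$. Let $G(\Sigma)$ be the group of mapping classes preserving $\phi$ and $\mu$ relative to $\partial\Sigma$, that is, preserving all values.

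A curve or subsurface is \emph{null} if $\mu$ vanishes on its homology. A curve or arc is \emph{tame} if its complement is connected and maps onto $\Z^n$. A tame curve of value zero is \emph{admissible}. The twists about admissible curves generate a normal subgroup $\cT(\Sigma)$ of $G(\Sigma)$.

A curve or arc $a$ dual to a null curve $c$ is tame, because $H_1(\Sigma)$ is generated by $H_1(\Sigma\setminus a)$ and $[c]$.

\subsection{Null subsurfaces}

In this section, null subsurfaces are understood to have connected boundary.

\begin{lemma}\label{lem:null}
Let $\Sigma$ be a decorated surface of genus $g$.
\begin{enumerate}
\item Every subsurface of genus $h\ge3$ contains a null subsurface of genus $h-2$.
\item If $g\ge4$, there are tame curves with any given value, and tame arcs with any given endpoints and value.
\item If $g\ge5$, every admissible curve lies in a null handle, and the admissible curves normally generate $\ker\mu\leqslant\pi_1(\Sigma)$.
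\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the subsurface has connected boundary. Choose a symplectic basis of its homology whose first two pairs span a subgroup containing the duals of the components of $\mu$. Realize the basis by curves and discard the first two handles.

(2) By (1), there is a null handle containing a nonseparating curve $b$ with $\phi(b)=-1$. Take a curve or arc dual to $b$. The map $\Push_b(\gamma)T_b^j$ keeps it dual to $b$ and changes its value by $(\pm j,\pm\mu(\gamma))$. Since $b$ is tame, $\mu(\gamma)$ is arbitrary.

(3) Applying (2) to $\Sigma$ cut along an admissible curve gives a null dual curve. This proves the first claim.

Let $N$ be the normal closure of the admissible curves. Every null handle lies in a null subsurface of genus $3$, by (1), so its loops lie in $N$ by Lemma \ref{lem:invariant}. Also, $N$ contains every null curve $c$ disjoint from a null handle $(s,t)$: a band sum of $c$ with $s$ spans a null handle together with $t$.

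Fix two disjoint null handles $(s,t)$ and $(s',t')$, and extend them to a standard system of generators of $\pi_1(\Sigma)$. Let $u,v$ be two of the other generators. If they cross at the basepoint, their commutator is a null curve disjoint from $(s',t')$. If they do not, then after possibly inverting and relabeling, $us$ and $tv$ are simple loops that cross once, and the same applies to their commutator. In both cases $[u,v]\in N$. Thus $\pi_1(\Sigma)/N$ is abelian.

Finally, let $w$ be a homology class in the complement of $(s,t)$ with $\mu(w)=0$. Dragging one side of $t$ along a loop in the class $w$ turns $s$ into a curve dual to $t$, of class $s\pm w$ modulo $t$. This curve lies in a null handle, so $w$ dies in $\pi_1(\Sigma)/N$.
\end{proof}

\begin{corollary}\label{cor:push}
Let $g\ge6$, and let $b$ be a nonseparating curve in a null handle with $\phi(b)=-1$. Then $\Push_b(\ker\mu)\leqslant\cT(\Sigma)$.
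\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:null}(3) to $\Sigma_b$. As $*$ is an interior point, every conjugate of an admissible simple loop is represented by an admissible simple loop. So such loops $\gamma$ generate $\ker\mu$. For them $\Push_b(\gamma)=T_{\gamma_L}T_{\gamma_R}^{-1}\in\cT(\Sigma)$.
\end{proof}

Fix an interval $I\subset\partial\Sigma$. A subsurface with connected boundary is \emph{tethered} if it meets $\partial\Sigma$ in a subinterval of $I$. Isotopies may slide the subinterval within $I$.

\begin{lemma}\label{lem:connected}
If $g\ge9$, any two tethered null subsurfaces of genus $2$ are joined by a sequence of such subsurfaces in which consecutive terms are disjoint.
\end{lemma}

\begin{proof}
First consider all tethered subsurfaces of genus $4$. The group $\Mod(\Sigma)$ is transitive on them. Its standard twist generators can be placed so that all but one fix a given such subsurface $Y$, while the remaining one moves $Y$ inside a tethered subsurface of genus $5$. Some tethered subsurface of genus $4$ is disjoint from the latter. So $Y$ is joined to its image under each generator, and the disjointness graph is connected; this is Putman's trick \cite{Put1}.

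Enlarge the two given subsurfaces to genus $4$ and join them by a path of positive length. Use Lemma \ref{lem:null}(1) to choose a tethered null subsurface of genus $2$ in each intermediate term.
\end{proof}

\subsection{From pushes to admissible twists}

\begin{proposition}\label{prop:spread}
Let $g\ge9$. Let $V$ be a set of admissible curves that is invariant under the group $\Gamma$ generated by their twists. Let $b$ be a nonseparating curve with $\phi(b)=-1$ in a null subsurface of genus $2$. Suppose that
\begin{equation}\label{eq:good}
\Push_b(\ker\mu)\leqslant\Gamma,\quad\text{and some curve of $V$ is dual to $b$.}
\end{equation}
Then $V$ contains every admissible curve.
\end{proposition}

\begin{proof}
Any two curves dual to $b$ differ by some $\Push_b(\gamma)T_b^j$. If both are admissible, then $j=0$ and $\mu(\gamma)=0$. Hence $V$ contains all admissible curves dual to $b$.

Let $S_0\supset b$ be the given subsurface, and let $S_1$ be a null subsurface of genus $2$ disjoint from it. For any nonseparating $c\subset S_1$, a band sum of curves in $S_0$ and $S_1$ gives a null curve $d$ dual to both $b$ and $c$. Applying a power of $T_b$ gives $d$ any winding number we like.

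If $c$ is admissible, take $\phi(d)=0$. Then $d$ and $T_c(d)$ are admissible and dual to $b$, so $c=T_d(T_c(d))$ lies in $V$.

If $\phi(c)=-1$, take $\phi(d)=-1$. Consider the curve of class $d-b$ in the handle $(b,d)$ and the curve of class $c-d$ in the handle $(c,d)$. Both are admissible and dual to $b$. Suitable twists about them carry $b$ to $d$ and $d$ to $c$, as oriented curves. So $c\in\Gamma b$, and $c$ satisfies \eqref{eq:good}.

We can therefore repeat the argument with $S_1$ in place of $S_0$. Every admissible curve lies in a null subsurface of genus $2$, so Lemma \ref{lem:connected} finishes the proof.
\end{proof}

\subsection{Transitivity on arcs}

\begin{proposition}\label{prop:arcs}
If $g\ge9$, then $\cT(\Sigma)$ is transitive on the tame arcs with given endpoints and given value.
\end{proposition}

\begin{proof}
Let the arcs run from $p_0$ to $p_1$, and put the interval $I$ next to $p_1$. For a tethered null subsurface $S$ of genus $2$, let $E_S$ be the set of those of our arcs that miss $S$. By Lemma \ref{lem:null}, each of our arcs lies in some $E_S$, and $E_S\cap E_{S'}\ne\emptyset$ when $S$ and $S'$ are disjoint. By Lemma \ref{lem:connected}, it suffices to show that each $E_S$ lies in one orbit.

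Choose a nonseparating $b\subset S$ with $\phi(b)=-1$. Choose an arc $\tau$ from the right side of $b$ to $p_1$ that runs in $S$ and then alongside $I$. Let $a\in E_S$. The surface obtained by cutting along $a\cup\tau\cup b$ is connected and maps onto $\Z^n$. In it, choose an arc $\beta$ that starts at $p_1$, on the side of $a$ opposite to $\tau$, and ends on the left side of $b$.

The curve $c=\beta\cup\tau$, pushed off $p_1$, is dual to both $a$ and $b$. By Lemma \ref{lem:null}(2) we can choose $\beta$ so that $c$ is admissible. One of the arcs $T_c^{\pm1}(a)$ then crosses $b$ once and ends with $\tau$.

Any two arcs of this last form differ by some $\Push_b(\gamma)T_b^j$, by the transitivity in Section \ref{ss:push} applied to the complement of $b\cup\tau$. Since their values agree, $j=0$ and $\mu(\gamma)=0$. Now use Corollary \ref{cor:push}.
\end{proof}

\section{The admissible subgroup has index eight}\label{sec:eight}

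\begin{proposition}\label{prop:eight}
Let $\Sigma$ be a decorated surface of genus $g\ge15$ with $n=2$. Let $\chi_m$ be the character of the framing $\phi+\langle m,\mu\rangle$. Then $\cT(\Sigma)$ is the subgroup of $G(\Sigma)$ on which the four characters $\chi_m$, $m\in\{0,1\}^2$, agree. Moreover $G(\Sigma)/\cT(\Sigma)\cong(\Z/2)^3$.
\end{proposition}

\begin{proof}
The four characters define a homomorphism
\[
\chi\colon G(\Sigma)\to(\Z/24)^4/\text{diagonal}
\]
that kills $\cT(\Sigma)$. Step 1 shows that its image contains $(\Z/2)^3$. Steps 2--5 show that $\cT(\Sigma)$ has index at most $8$.

\para{Step 1: The lower bound} By Lemma \ref{lem:null}(2), there are dual curves $u,v$ with $\mu(u)=(1,0)$ and $\mu(v)=(0,1)$, and with $\phi(u),\phi(v)$ chosen freely from $\{0,-1\}$. Let $T$ be the handle they span. By Lemma \ref{lem:chi}, $\chi_m(T_{\partial T})$ equals $12$ for $m=(-\phi(u),-\phi(v))$ and $0$ for the other three $m$. The four choices generate a copy of $(\Z/2)^3$ modulo the diagonal.

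\para{Step 2: Reduction to a model} Choose a null subsurface $\Sigma_0$ of genus $g-5\ge10$, with connected boundary. Apply Lemma \ref{lem:null}(2) twice in its complement to obtain
\[
\Sigma_0\subset\Sigma_1\subset\Sigma_2\subset\Sigma
\]
with $\Sigma\setminus\Sigma_2$ connected. Here $\Sigma_i$ is obtained from $\Sigma_{i-1}$ by attaching a band that splits off a new boundary component $d_i$, and $\mu(d_i)$ is the $i$th basis vector of $\Z^2$. We decorate $\Sigma_i$ with the first $i$ components of $\mu$.

The surface $\Sigma$ is built from $\Sigma_2$ by attaching bands. The cocore of each band is tame. By Proposition \ref{prop:arcs}, an element of $G$ can be corrected by an element of $\cT$ so that it fixes the last cocore. Removing the bands one by one gives
\[
G(\Sigma)=\cT(\Sigma)\,G(\Sigma_2).
\]
Also $G(\Sigma_0)=\cT(\Sigma_0)$ by Theorem \ref{thm:framed}. It remains to show, for $i=1,2$, that
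\begin{equation}\label{eq:index}
[G(\Sigma_i):\cT(\Sigma_i)]\le2^i\,[G(\Sigma_{i-1}):\cT(\Sigma_{i-1})].
\end{equation}

\para{Step 3: Reduction to pushes} Fix $i$. Put $d=d_i$, let $\alpha$ be the $i$th component of $\mu$, and let $a$ be the cocore of the $i$th band. Adding a multiple of $\alpha$ to $\phi$ changes neither $G$ nor $\cT$, so we may assume that $\phi(d)=-1$. Cap off $d$, and let $\pi$ be the fundamental group of the result.

Let $h\in G(\Sigma_i)$. By Section \ref{ss:push}, $h(a)=\Push(\gamma)T_d^j(a)$ for some $\gamma\in\pi$, and comparing winding numbers gives $j=0$. Thus $h=\Push(\gamma)h'$ with $h'$ supported on $\Sigma_{i-1}$. Since $\alpha$ vanishes there, $h'$ preserves $\alpha$, and so does $\Push(\gamma)$.

On a curve or arc $c$ that misses $d$, the map $\Push(\gamma)$ changes $\alpha$ by $\pm\langle c,\gamma\rangle$. By duality, $\gamma\in[\pi,\pi]$. It follows that $\Push(\gamma)$ also preserves the other component of $\mu$, when $i=2$. Hence $\Push(\gamma)\in G(\Sigma_i)$ and $h'\in G(\Sigma_{i-1})$. Put
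\[
K=\{\gamma\in\pi:\Push(\gamma)\in G(\Sigma_i)\}\leqslant[\pi,\pi].
\]
To prove \eqref{eq:index}, we show that the image of $K$ in $G(\Sigma_i)/\cT(\Sigma_i)$ has order at most $2^i$.

\para{Step 4: Generators for $K$} A \emph{flower} is a tuple $(u_1,\dots,u_r)$ of simple loops in $\pi$, meeting only at $*$, whose regular neighborhood is planar, has connected complement, and has oriented boundary curves parallel to $u_1,\dots,u_r$ and $(u_1\cdots u_r)^{-1}$. Let $K_0$ be generated by the commutators $[u,v]$ of all flowers $(u,v)$. It is invariant under diffeomorphisms fixing $*$, and in particular it is normal.

Twists in a planar subsurface commute in their action on $H_1(\Sigma_i,\text{finitely many boundary points})$. So $\Push([u,v])$ preserves $\mu$, and $K_0\leqslant K$. We claim that $K_0=K$.

Take standard generators $u_j,v_j$ of $\pi$, together with a loop $w$ around $d_1$ if $i=2$, and work modulo $K_0$. Generators from different handles commute. The loop $w$ commutes with each $u_j$ and $v_j$, because its band sum with a generator of another handle does.

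Next, the commutators $t_j=[u_j,v_j]$ are all equal. To see this, consider the genus two subsurface formed by the first two handles, with $*$ on its boundary. Its mapping class group is generated by twists in the two handles, which fix $t_1$, and the twist about a band sum $c$ of $u_1$ and $u_2$. The twist $T_c$ acts on the free group $\langle u_1,v_1,u_2\rangle$. Modulo $u_2$ it acts as a twist in the first handle, and so fixes $t_1$. It therefore fixes $t_1$ in $\langle u_1,v_1\rangle\times\langle u_2\rangle$, and hence modulo $K_0$. Some element of this mapping class group carries $t_1$ to $t_2$, so $t_1=t_2$ modulo $K_0$. The same holds for each pair of adjacent handles.

Thus $t_1$ is central in $\pi/K_0$ and generates $[\pi,\pi]/K_0$. Up to inversion, $\Push(t_1)$ is $T_{\partial T}^{-1}T_{c'}T_d$, where $T$ is the first handle and $c'$ encloses $T$ and $d$. Its $j$th power changes $\alpha(a)$ by $\pm2j$. So no nonzero power of $t_1$ lies in $K$, and $K=K_0$.

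\para{Step 5: A bilinear form} For a loop $u$ of a flower, let $\hat u\subset\Sigma_i$ be the boundary curve parallel to it, and put
\[
\theta(u)=(\phi(\hat u)+1,\ \mu(\hat u))\in\Z^{1+i}.
\]
View a flower as a system of arcs from $d$ to $d$. Each arc is tame in the complement of the preceding ones, since the boundary curves already generate $\Z^i$. By Lemma \ref{lem:null}(2), there are flowers of length $2$ and $3$ with arbitrary values of $\theta$.

By two applications of Proposition \ref{prop:arcs}, flowers of length $2$ with the same values of $\theta$ are equivalent under $\cT(\Sigma_i)$. So the class of $\Push([u,v])$ in $G(\Sigma_i)/\cT(\Sigma_i)$ is a function $B(\theta(u),\theta(v))$. These classes are central, because $G(\Sigma_i)$ preserves $\theta$. We write them additively and derive three relations.

\emph{(i) $B$ is bilinear.} Let $(u,u',v)$ be a flower. The Euler characteristic rule, applied to a pair of pants, gives $\theta(uu')=\theta(u)+\theta(u')$. Also
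\[
[uu',v]=u[u',v]u^{-1}\cdot[u,v].
\]
Conjugation by $u$ is induced by a push supported in the neighborhood of the flower, so it does not change $\hat u'$ or $\hat v$. This gives additivity in the first variable. The second is similar.

\emph{(ii) Put $\kappa=(2,-\mu(d))$. Then $B$ is skew-symmetric and $B(s,s)=B(s,\kappa)$ for all $s$.} If $(u,v)$ is a flower, then so is $(v,w)$ for $w=(uv)^{-1}$. The commutator $[v,w]$ is conjugate to $[u,v]$ within $\langle u,v\rangle$. The curves $\hat u,\hat v,\hat w,d$ bound a four-holed sphere, so $\theta(u)+\theta(v)+\theta(w)=\kappa$. Therefore
\[
B(r,s)=B(s,\kappa-r-s)\quad\text{for all }r,s.
\]
Setting $r=0$ gives the second assertion, and the first follows.

\emph{(iii) Put $\nu=(1,-\mu(d))$. Then $B(\nu,\cdot)=0$.} Suppose that $\theta(u)=\nu$. The push-off $c$ of $u$ other than $\hat u$ bounds a pair of pants with $\hat u$ and $d$, so it has value zero and is admissible. The same holds for $c'=\Push(v)(c)$. Since $T_{\hat u}$ and $T_d$ commute with all mapping classes of the four-holed sphere,
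\[
\Push([u,v])=T_c^{\pm1}T_{c'}^{\mp1}\in\cT(\Sigma_i).
\]

If $i=1$, then $\nu,\kappa$ is a basis of $\Z^2$, so the values of $B$ are multiples of $B(\kappa,\kappa)$. If $i=2$, extend to a basis $\nu,\kappa,s$ of $\Z^3$. The values are then generated by $B(\kappa,\kappa)$ and $B(s,\kappa)=B(s,s)$. By skew-symmetry each generator has order at most $2$. This proves \eqref{eq:index}.
\end{proof}

\section{A criterion for obtaining all admissible curves}\label{sec:crit}

The group $\ker\mu$ in \eqref{eq:good} is not finitely generated when $n>0$. The next result derives \eqref{eq:good} from an invariance property that algebraic families supply.

\begin{proposition}\label{prop:crit}
Let $\Sigma$ be a decorated surface of genus at least $9$. Let $V$ be a set of admissible curves, invariant under the group $\Gamma$ generated by their twists. Let $S'\subset S$ be null subsurfaces with connected boundary, of genus at least $2$ and $4$ respectively. Assume that every nonseparating curve on $S$ with $\phi=0$ lies in $V$.

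Put $\Sigma'=\Sigma\setminus\operatorname{int}S'$, and let $q$ be an interior point of $S\setminus S'$. Let $\cO$ be a set of curves on $\Sigma'\setminus q$ that belong to $V$ when viewed on $\Sigma$. Let $H\leqslant\Mod(\Sigma',q)$ be generated by their twists. Suppose that:
\begin{enumerate}
\item[(a)] $H\cdot\cO$ is invariant under pushing $q$ along loops in $\Sigma'$;
\item[(b)] each curve of $\cO$ either lies in $S$ or misses some path in $S\cap\Sigma'$ from $\partial S'$ to $q$, and at least one lies in $S$;
\item[(c)] $\cO$ and $\pi_1(S)$ normally generate $\ker\mu$.
\end{enumerate}
Then $V$ contains every admissible curve.
\end{proposition}

\begin{proof}
Choose a nonseparating $b\subset S'$ with $\phi(b)=-1$. Twisting a dual curve in $S'$ about $b$ gives a dual curve in $V$. Put
\[
P=\{\gamma\in\pi_1(\Sigma_b,*):\Push_b(\gamma)\in\Gamma\}.
\]
By Proposition \ref{prop:spread}, it suffices to show that $P\geqslant\ker\mu$. The group $P$ is invariant under twists about curves of $V$ that miss $b$. It contains the nonseparating simple loops in $S_b$ with $\phi=0$, and so it contains $\pi_1(S_b,*)$.

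\para{Step 1: Conjugates of the curves of $\cO$} Fix a path $\epsilon$ in $S_b$ from $*$ to $q$. We claim that
\begin{equation}\label{eq:coset}
h(\epsilon)\,\epsilon^{-1}\in P\quad\text{for all }h\in H.
\end{equation}
Since $H$ preserves $P$, it is enough to check $h=T_a$ for $a\in\cO$. If $a\subset S$, the loop lies in $S_b$. Otherwise, by (b), $\epsilon=\ell\epsilon'$ with $\ell\in\pi_1(S_b,*)$ and $T_a(\epsilon')=\epsilon'$. The loop is then $T_a(\ell)\ell^{-1}\in P$.

By (a), the point-pushing subgroup $\pi_1(\Sigma',q)$ normalizes $H$. So $N=H\cap\pi_1(\Sigma',q)$ is normal in $\pi_1(\Sigma',q)$. Each $a\in\cO$ is nonseparating on $\Sigma'$. If $\gamma$ crosses $a$ once, the commutator of $T_a$ with the push along $\gamma$ lies in $N$ and is conjugate to $a^{\pm1}$. Thus $N$ contains the normal closure of $\cO$ in $\pi_1(\Sigma',q)$. By \eqref{eq:coset}, $\epsilon N\epsilon^{-1}\leqslant P$.

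Let $\widehat\Sigma\to\Sigma_b$ be the connected based cover corresponding to $P$. Let $Y$ be the component of the preimage of $\Sigma'$ that contains the endpoint of the lift of $\epsilon$. We have shown that all lifts to $Y$ of curves of $\cO$ are closed.

\para{Step 2: Conjugates of $\pi_1(S_b)$} Call a component of the preimage of $S_b$ \emph{trivial} if it has degree one. The component containing the basepoint is trivial. We show that all are.

If not, take a path from the basepoint and stop it on first reaching a nontrivial component, at a point $\hat z$ over $z\in\partial S$. The surface $S\setminus S'$ is connected, so inside trivial components the path can be rerouted to avoid the preimage of $S'$. Hence $\hat z\in Y$.

Let $A\leqslant\pi_1(S_b,z)$ consist of the loops whose lifts at $\hat z$ are closed. By (b) and Step 1, $A$ contains a nonseparating simple loop. Let $c\subset S_b\setminus *$ be nonseparating with $\phi(c)=0$. Since $T_c$ preserves $P$, it lifts to a homeomorphism of $\widehat\Sigma$ fixing the basepoint. This lift fixes $\hat z$, because the twist alters our path only within trivial components. So $A$ is invariant under $T_c$. Lemma \ref{lem:invariant} gives $A=\pi_1(S_b,z)$, a contradiction.

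Now that all components are trivial, rerouting shows that $Y$ is the whole preimage of $\Sigma'$. Therefore $P$ contains the normal closure of $\cO$ and $\pi_1(S_b)$. The quotient of $\pi_1(\Sigma_b)$ by this normal closure is $\pi_1(\Sigma/S)$ modulo $\cO$, which $\mu$ identifies with $\Z^n$ by (c).
\end{proof}

\section{Laurent polynomials}\label{sec:laurent}

Let $\Delta$ satisfy the hypotheses of Theorem \ref{thm:main}. Write $V$ for the set of vanishing cycles on $\Sigma$. The framing $\phi=\phi_0$ and the map $\mu=(\arg x,\arg y)$ decorate $\Sigma$. The group $G(\Sigma)$ and the admissible curves are those of the introduction.

\subsection{Basic properties}

\begin{lemma}\label{lem:basic}
\
\begin{enumerate}
\item The twists about $V$ generate $\Gamma_\Delta$, and $V$ is a single $\Gamma_\Delta$-orbit. Both are preserved by transport as the boundary coefficients vary. If the origin is interior and $f\in\cA$ is a Morse function with distinct critical values, its monodromy group is $\Gamma_\Delta$.
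\item The map $\pi_1(\Sigma)\to\pi_1(\TT)$ is onto, and $\Gamma_\Delta\leqslant G$.
\item Every $f\in\cA$ is reduced. On smooth curves near $C_f$, the vanishing cycles of each singular point of $C_f$ belong to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that the origin is interior. The interior points contain a primitive triangle, so the interior monomials separate points and $1$-jets on $\TT$. It follows that $\cD$ is irreducible, and that a general $f\in\cA$ is Morse with distinct critical values.

For every permitted choice of boundary coefficients, each $f\in\cA$ has exactly $2\operatorname{Area}(\Delta)$ critical points, counted with multiplicity \cite{Kou}. So $\cD$ is defined by a polynomial that is monic in the constant coefficient. By the Zariski--van Kampen theorem, a line $f+\C$ meeting $\cD$ in the maximal number of points carries all of $\pi_1(\cA\setminus\cD)$. These lines, taken over all boundary coefficients, form a connected family. This proves (1).

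The function $f$ is a fibration near the punctures of its fibers, so $\TT$ is obtained from a fiber, up to homotopy, by attaching $2$-cells. This gives the first part of (2). Near a puncture, choose monomial coordinates $(s,w)$ with $f=w^k(E(s)+O(w))$, where $E$ is an edge polynomial. Along $C_f$, the leading terms in $w$ of $x$, $y$ and $\xi_m$ depend only on $E$ and its root $s_0$. So $\phi$ and $\mu$ extend over the whole family with constant boundary values, which gives the second part.

A multiple component of $C_f$ would give a multiple root of an edge polynomial. Finally, a singular point can be morsified with interior monomials. This puts a distinguished basis of its vanishing cycles in $V$. The others are obtained from these by their own twists \cite{AGV}, and $V$ is invariant under those twists.
\end{proof}

By (1), we may choose the boundary coefficients as we please.

\subsection{A singular curve}

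Put $p=(1,1)$ and $X=x-1$.

\begin{lemma}\label{lem:sigma}
After an affine transformation of the lattice and a choice of boundary coefficients, there are a triple
\[
(e,l,k)\in\{(3,4,7),\ (4,3,5),\ (5,2,4)\}
\]
and a polynomial $\sigma\in\cA$ with the following properties.
\begin{enumerate}
\item The points $(0,0),\dots,(k,0)$ are interior to $\Delta$.
\item In coordinates $X$ and $Y=y-1+cX$, weighted by $e$ and $l$ respectively,
\[
\sigma=\alpha Y^e+\beta X^l+(\text{terms of higher weight}),\qquad\alpha\beta\ne0.
\]
The curve $C_\sigma$ is smooth away from $p$.
\item The Laurent polynomial $z(y)=\sigma(1,y)$ has the same highest and lowest powers of $y$ as $\sigma$. Its critical points other than $y=1$ are nondegenerate, with distinct nonzero critical values.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g\ge17$, two interior lattice points are congruent modulo $4$. So five interior points lie on a line, which we make horizontal. A \emph{row} is the intersection of $\Delta$ with a horizontal line at integer height. The top and bottom rows are \emph{extreme}. The length of a row is a concave function of its height, and a non-extreme row of length greater than an integer $j$ has at least $j$ interior lattice points. Let $w$ be the height of $\Delta$. The interior points are not collinear, so $w\ge3$. Put $e=\min(w,5)$.

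\para{Choosing the rows} If $w=3$, one of the two non-extreme rows has at least $9$ interior points. Make it row $0$. The other has length greater than $4$, and so at least $4$ interior points.

If $w=4$, let row $0$ be the row with the most interior points. It has at least $6$. If it has exactly $6$, the other two non-extreme rows have at least $5$ each. Otherwise its length exceeds $6$, and the other two have lengths greater than $2$ and $3$. In either case, three rows have at least $2$ interior points and two rows have at least $3$.

If $w\ge5$, let row $0$ be the one found at the start. Its length exceeds $4$. Say the rows run from $-d$ to $u$, with $u\ge d\ge1$.
\begin{itemize}
\item If $d\ge2$, rows $-1,0,1$ have length greater than $2$. Each of rows $-2,\dots,3$ is extreme or has length greater than $1$.
\item If $d=1$, rows $0,1,2$ have length greater than $2$, and row $3$ has length greater than $1$. Row $4$ is extreme or has an interior point. Otherwise its length would be at most $1$, and concavity would force $u=5$ and $g\le5+4+3+2$.
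\end{itemize}
So three rows have at least $2$ interior points. There are also six consecutive rows, with row $0$ neither first nor last, each of which is extreme or has an interior point.

In all cases a horizontal translation gives (1).

\para{Choosing $z$} If $w=e$, every non-extreme row has an interior point. Take general boundary coefficients and rescale $y$. We can then choose the interior coefficients so that $z$ is a nonzero multiple of $(y-1)^ey^{-d}$, where $-d$ is the height of the bottom row. This function has one critical point besides $1$, and (3) holds.

If $w\ge6$, let $Z$ be the space of Laurent polynomials in $y$ that are divisible by $(y-1)^5$ and whose exponents are heights of lattice points of $\Delta$. Any $r$ distinct powers of $y$ span the jets of order $r-1$ at $y=1$. At least five rows have interior points, so a general $z\in Z$ can be realized with general boundary coefficients. It involves both extreme rows.

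The space $Z$ contains $z_0=(y-1)^5y^{-a}$, supported on our six rows, with $a\in\{1,2\}$. It also contains an element $z_1$ that involves exactly one further row. Comparing poles at $0$ and $\infty$ shows that $z_1\notin\C(z_0)$. As $z_0$ has prime degree, $\C(z_0,z_1)=\C(y)$.

Away from $1$, the function $z_0$ has no zeros and has a single, nondegenerate, critical point. By Bertini's theorem, the zeros of a general $z\in Z$ other than $1$ are simple, and its critical points other than $1$ are nondegenerate. Suppose that two of the latter, $y_1(z)$ and $y_2(z)$, had equal values for all $z$ in an open set. Differentiating with respect to $z$ shows that no element of $Z$ separates $y_1$ from $y_2$. There are only finitely many such pairs, so $y_1$ and $y_2$ are constant. They are then both critical points of $z_0$, which is impossible. This proves (3).

\para{The remaining terms} Suppose that $r$ rows each have more than $a$ interior points. Adding interior polynomials $X^ax^iy^j$ from these rows, we can make the coefficient of $X^a$ in $\sigma$ vanish to order $r$ in $Y$, without changing lower powers of $X$. To obtain (2), we need the following orders.
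\begin{itemize}
\item For $(e,l)=(5,2)$: order $3$ at $a=1$.
\item For $(e,l)=(4,3)$: orders $3,2$ at $a=1,2$.
\item For $(e,l)=(3,4)$: orders $3,2,1$ at $a=1,2,3$.
\end{itemize}
Our rows provide all of these, except for the term $XY^2$ in the last case. That term is removed by the choice of $c$, before treating $a=2,3$. Use row $0$ to make $\beta\ne0$.

Finally, add a general combination of $X^{k-1}$ and $X^k$. Since $k-1>l$, this affects neither the leading terms nor $z$. By Bertini's theorem the curve is smooth off $X=0$. On $X=0$ it is smooth away from $p$, by (3).
\end{proof}

\subsection{A pencil and its vanishing cycles}

Let $q\ne p$ be a general point of $C_\sigma$, and put
\[
\delta=X(q),\qquad \lambda=X^{k-1}(X-\delta),\qquad C_t=\{\sigma=t\lambda\}\quad(t\in\C).
\]
All these curves belong to the family $\cA$ and pass through $q$. All have the same leading terms at $p$, which is therefore a unibranch singular point of constant type. They are smooth at the other base points, and each has finitely many singular points.

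Put $\TT_\delta=\TT\setminus\{\lambda=0\}$. The fibers of $F=\sigma/\lambda\colon\TT_\delta\to\C$ are the curves $C_t$ with the base points removed. Over compact sets of $t$, the family is trivial near the punctures and near all base points, including $p$. So $F$ is a fibration away from its finitely many critical points.

Morsify these critical points locally. Consider the resulting vanishing cycles, taken along all paths, as curves on a regular fiber with $p$ removed and $q$ marked. We call them the \emph{cycles of the pencil}.

\begin{lemma}\label{lem:moving}
The set of cycles of the pencil is invariant under pushing $q$ along loops that avoid $p$.
\end{lemma}

\begin{proof}
It suffices to check this on the fiber $C_0=C_\sigma$, which does not depend on $q$. For all but finitely many $\delta$, the base points on $X=\delta$ are transverse and the critical points of $F$ are finite in number. The critical points form an algebraic family. After discarding finitely many more $\delta$, this family is proper over the $\delta$-line, so no critical point escapes from $\TT_\delta$ as $\delta$ varies.

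The set of cycles is therefore locally constant as $q$ moves in the complement of a finite subset of $C_\sigma\setminus p$. Every loop is homotopic to one in this complement. Transport along it is the corresponding point-push.
\end{proof}

We now take $q$ close to $p$ and describe generators for the cycles. The constants are chosen in the following order.

Let $b_1,\dots,b_s$ be the nonzero critical values of $z$. Choose small closed disks $D'\subset\operatorname{int}D$, centered at $0$, that contain no $b_j$. Choose disjoint arcs $\gamma_j$ from $\partial D'$ to $b_j$, radial inside $D$.

Choose $\rho>0$ small. Let $\cN$ and $\cN'$ be the components containing $p$ of
\[
\{|X|\le\rho,\ \sigma\in D\}\quad\text{and}\quad\{|X|\le\rho,\ \sigma\in D'\}.
\]
They are disk bundles over $|X|\le\rho$. On each fiber $\sigma$ has degree $e$, with all critical values inside $D'$.

Choose $R$ large. Then choose a weighted Milnor ball $B_0\subset\cN'$ at $p$ that serves for all $C_t$ with $|t|\le R$ and $\delta$ small. Finally, choose $q\in B_0$ very close to $p$. We may assume that no critical value of $F$ has modulus $R$.

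Take $C_R$ as the base fiber, and smooth its singular point by adding a very small constant to its equation. This gives our model of $\Sigma$. Let $S'\subset\Sigma$ be the Milnor fiber at $p$, and let $S=\Sigma\cap\cN$. The surface $S'$ has connected boundary and genus $(e-1)(l-1)/2\ge2$. The cycles of the pencil lie on $\Sigma\setminus S'$, and they belong to $V$ by Lemma \ref{lem:basic}(3).

\begin{lemma}\label{lem:core}
The subsurface $S$ is null, of genus $6$, with connected boundary. Every nonseparating curve on $S$ with $\phi=0$ lies in $V$.
\end{lemma}

\begin{proof}
Put $X'=R^{1/k}X$. For $R$ large and $\delta$ small, and for bounded $X'$, the function $\sigma-R\lambda$ on $\cN$ is close to $z(y)-X'^k$. Near $y=1$ the function $z$ is the $e$th power of a coordinate. So $S$ is a Milnor fiber of $Y^e-X^k$. This singularity is unibranch, has multiplicity at least $3$, and has genus $(e-1)(k-1)/2=6$. In particular it is not of type $A_n$ or $D_n$.

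It can be morsified by $1$, $X'$, and an interior monomial from a row adjacent to row $0$. The nondegenerate critical points of a fixed morsification persist for large $R$. Hence a distinguished basis of its vanishing cycles lies in $V$, and so all of its vanishing cycles do.

Since $\cN$ is contractible, $S$ is null and $\phi|_S$ is homotopic to the Hamiltonian framing. Apply Theorem \ref{thm:PS}.
\end{proof}

The polynomial $\lambda$ has one critical point besides $0$, namely $X_c=(k-1)\delta/k$. Put $\tau=t\lambda(X_c)$, so that $t\lambda$ has critical values $0$ and $\tau$. We use $\tau$ as a second coordinate on the $t$-line.

\begin{lemma}\label{lem:location}
As $\delta\to0$, the critical points of $F$ with $|X|\le\rho$ have $|t|\to\infty$ and are of two kinds. Those of the first kind tend to $p$, with $\tau\to0$. Those of the second kind tend to the critical point of $z$ over some $b_j$, with $\tau\to b_j$. The first kind occurs.
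\end{lemma}

\begin{proof}
The critical points lie on the curve $\sigma_y=0$, which over $|X|\le\rho$ is a finite union of Puiseux branches. Along a branch, $\sigma=cX^\nu(1+o(1))$ with $c\ne0$. For branches through $p$ we have $\nu=l$, by Lemma \ref{lem:sigma}(2). For the others, $\nu=0$ and $c$ is some $b_j$.

A point of a branch is critical for $F$ exactly when the logarithmic derivative of $\sigma/\lambda$ along the branch vanishes:
\[
\nu+o(1)=k-1+\frac{X}{X-\delta}.
\]
Here $o(1)$ is small on $|X|\le\rho$ and tends to $0$ with $X$. Since $\nu<k-1$, the equation forces
\[
X/\delta\to(k-1-\nu)/(k-\nu).
\]
By Rouch\'e's theorem it has a solution on each branch. At a solution, $|t|$ has order $|\delta|^{\nu-k}$, and $\tau=\sigma\,\lambda(X_c)/\lambda(X)$. If $\nu=0$, this tends to $b_j$. If $\nu=l$, it tends to $0$.
\end{proof}

Choose a distinguished system of paths from $t=R$ as follows. Critical values with $|t|<R$ are reached within $|t|\le R$, and all others within $|t|\ge R$. Those of the first kind are reached with $\tau\in D'$. Those of the second kind are reached by staying in $D'$ and then following a path close to $\gamma_j$.

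Let $\cO$ be the resulting set of cycles, and let $H$ be generated by their twists. Then $H\cdot\cO$ is the set of all cycles of the pencil.

\begin{lemma}\label{lem:b}
The set $\cO$ satisfies hypothesis \textup{(b)} of Proposition \ref{prop:crit}.
\end{lemma}

\begin{proof}
Over $|t|\le R$, the family is trivial in $B_0$. So the corresponding cycles miss $B_0$, which contains a path from $\partial S'$ to $q$.

For $|t|\ge R$ and $|X|=\rho$, the number $|t\lambda|$ exceeds the moduli of all critical values of $\sigma(x,\cdot)$. So $C_t$ is transverse to $|X|=\rho$. The cycles of critical points with $|X|>\rho$ and $|t|>R$ therefore miss $S$.

For $|t|\ge R$ and $\tau\in\operatorname{int}D$, the polynomial $t\lambda$ has no critical value on $\partial D$, so $C_t$ is transverse to $\partial\cN$. Transport over this region preserves the subsurface cut out by $\cN$. Hence the cycles of the first kind lie in $S$, and there is at least one.

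It remains to treat a cycle of the second kind. Consider the part of its path from a fixed point $\tau_1\in\operatorname{int}D\setminus D'$ to the end. Along it we construct a continuous family of paths from $p$ to $q$ that avoids the critical point.

The set $(t\lambda)^{-1}(D')$ consists of two disks, $E_0\ni0$ of degree $k-1$ and $E_1\ni\delta$ of degree $1$. Correspondingly, $C_t\cap\cN'$ has two parts, which vary by isotopy. The part over $E_0$ has $p$ as its only point over $X=0$. Since $p$ is unibranch, this part is connected, and remains so when $p$ is removed. The part over $E_1$ contains $q$. It is a small perturbation of the disk $\cN'\cap\{X=0\}$, because $X=O(\delta)$ on it.

Take the arc already traced from $\partial D'$ to $\tau$. Its preimage under $t\lambda$ contains an arc $\beta_t$ through $X_c$ that joins $E_0$ to $E_1$, and $X=O(\delta)$ on $\beta_t$.

The arc $\gamma_j$ has $e\ge3$ lifts under $z$ that start on $\partial\cN'$. By Lemma \ref{lem:sigma}(3), at most two of them end at a critical point. Along a third, we can solve $\sigma(x,y)=w$ for a holomorphic function $y(X,w)$, with $X$ small and $w$ near $\gamma_j$. The points
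\[
\big(X,\ y(X,t\lambda(X))\big),\qquad X\in\beta_t,
\]
form an arc in $C_t$ that joins the two parts and stays away from the critical point.

Extending this arc within the two parts gives the required paths from $p$ to $q$. Near the end, the vanishing cycle is disjoint from the path. At $\tau_1$ the path lies in $\cN$, so it is transported back into $S$.
\end{proof}

\begin{lemma}\label{lem:c}
The set $\cO$ and $\pi_1(S)$ normally generate $\ker\mu$.
\end{lemma}

\begin{proof}
Up to homotopy, $\TT_\delta$ is obtained from the base fiber of $F$ by attaching $2$-cells along $\cO$. So the quotient of $\pi_1(\Sigma)$ by $\cO$ and $\pi_1(S)$ is the quotient of $\pi_1(\TT_\delta)$ by the loops around the base points and the loops in $S\setminus S'$. All these loops are trivial in $\TT$. It suffices to show that the meridians of the two curves $X=\delta$ and $X=0$ are killed.

The first is the loop around $q$. For the second, note that $\pi_1(\cN\setminus\{X=0\})$ is generated by the meridian. So we need a loop in $S\setminus S'$ that winds once around $X=0$.

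Rescale $X$ by $R^{1/(k-l)}$, and $Y$ according to its weight. For $R$ large and $\delta$ small, $C_R$ is then close on compact sets to
\[
\alpha Y^e+\beta X^l=X^k.
\]
This curve is smooth where $X\ne0$, and its projection to $X$ is totally ramified at the roots of $X^{k-l}=\beta$. A loop around $X=0$ based at such a root lifts to a closed loop. That loop persists on $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:core}, $V$ contains an admissible curve. By Lemma \ref{lem:basic}, $V$ is a single orbit of a subgroup of $G$. So every vanishing cycle is admissible.

Lemmas \ref{lem:moving}, \ref{lem:core}, \ref{lem:b} and \ref{lem:c} verify the hypotheses of Proposition \ref{prop:crit}. So every admissible curve is a vanishing cycle, which proves (1). It follows that $\Gamma_\Delta=\cT(\Sigma)$, and (2) is Proposition \ref{prop:eight}. \qed

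\medskip
Corollary \ref{cor:laurent} now follows from Lemma \ref{lem:basic}(1).

\begin{proof}[Proof of Corollary \ref{cor:closed}]
The image of $\Gamma_\Delta$ lies in the monodromy group of $|L|$, so it preserves $\phi_L$. In genus at least $5$, the stabilizer of $\phi_L$ is generated by twists about nonseparating curves with $\phi_L=0$ \cite[Proposition 6.1]{CS1}. It suffices to lift each such curve $c$ to an admissible curve on $\Sigma$.

Write $\Delta=\{m:\langle m,\nu\rangle\ge a_\nu\}$, with $\nu$ running over the primitive inner normals, and put $\ell_\nu(m)=\langle m,\nu\rangle-a_\nu-1$. At a puncture belonging to the edge $\nu$, the $1$-form dual to $\xi_m$ has order $\ell_\nu(m)$. Sliding $c$ across that puncture changes the affine function $m\mapsto\phi_m(c)$ by $\pm\ell_\nu$. Both signs are available, since $c$ is nonseparating.

By smoothness we may choose coordinates so that two adjacent edges give $\ell_\nu=m_1$ and $\ell_\nu=m_2$. The remaining toric divisors form a basis of the Picard group, in which the adjoint bundle has coordinates $\ell_\nu(0)$. So $r=\gcd_\nu\ell_\nu(0)$ and $\phi_L=\phi_0\bmod r$. The $\ell_\nu$ generate the group of all integral affine functions whose constant term is divisible by $r$.

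Hence $c$ can be moved across punctures until $\phi_m(c)=0$ for all $m$. The boundary curves of $\Sigma$ generate $H_1(\TT)$, so the resulting curve is admissible.
\end{proof}

\end{document}
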